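\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\title[Genus two Lefschetz fibrations with $c_1^2=1$]
{Genus two Lefschetz fibrations with $c_1^2=1$ and cyclic fundamental group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of a theorem of Akhmedov and Monden. The theorem says that one lantern substitution in a twisted fiber sum of two copies of Matsumoto's fibration can produce a genus two Lefschetz fibration with $e=11$, $c_1^2=1$, a section of square $-2$, any prescribed cyclic fundamental group, and a minimal total space of symplectic Kodaira dimension $2$. We obtain the fibration and its section from one relation, the fundamental group from four homology classes, and minimality from a $2\times2$ determinant. No theorem on symplectic sums or rational blowdowns is used. When the group is finite, the proof needs neither gauge theory nor moduli spaces of pseudoholomorphic curves.
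\end{abstract}

\maketitle

\section{Introduction}

Through the work of Donaldson \cite{D} and Gompf \cite{GS}, closed symplectic $4$-manifolds can be described, up to blowups, by Lefschetz fibrations over $\Sph^2$, and hence by relations among right-handed Dehn twists. Short relations give manifolds with small homology. In such a construction the main tasks are to find the fundamental group of the total space and to decide whether that space is minimal.

Endo and Gurtas \cite{EG} showed that a lantern substitution in the monodromy has the effect of a rational blowdown. Akhmedov and Monden \cite{AM} applied one such substitution to twisted fiber sums of two copies of Matsumoto's genus two fibration \cite{Ma}. For each integer $n$ they obtained a fibration with $e=11$, $c_1^2=1$, fundamental group $\Z/(n+2)\Z$ and a section of square $-2$, whose total space is minimal of Kodaira dimension $2$. This is Theorem~15 together with Section~4 of \cite{AM}; Theorems~13 and~14 there are the cases $n=1,2$. Their proof reads the conjugated vanishing cycles from figures as words in the surface group, and then repeats the construction on a bordered surface to find the section. Minimality and the Kodaira dimension are deduced from \cite{EG} and from theorems on symplectic sums due to Usher \cite{U}, Dorfmeister \cite{Dor}, and Li and Yau \cite{LY}.

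Baykur and Korkmaz \cite{BK} realized the same invariants by fiber sums of Matsumoto's fibration with a fibration that has seven singular fibers. Their route requires the construction of that second fibration and the minimality theorem for fiber sums \cite{U,B}, and it does not give the description by a lantern substitution. Sato \cite{Sato} restricted the types of nonminimal genus two fibrations in general. All these approaches to minimality depend on Seiberg--Witten or Gromov--Witten theory.

Here we reprove the theorem of Akhmedov and Monden, including the lantern description and the section. The main simplification concerns minimality. Let $K$ be the canonical class and $F$ the fiber class. The Thurston--Gompf construction gives a symplectic form in the class $F+\varepsilon K$. An exceptional sphere $E$ has positive area, so $E\cdot F\geq1$. Then $K$, $F$ and $E$ span a subspace containing a positive definite plane, which is impossible when $b_2^+=1$. This settles all $n\neq-2$. For $n=-2$ one has $b_2^+=2$ (see Remark~\ref{correction}), and we also apply the Seiberg--Witten adjunction inequality to one torus. The rest of the proof is shortened by working on the bordered surface from the start and by showing in advance that the fundamental group is abelian. No conjugated curve has to be drawn or written as a word.

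The construction itself is that of \cite{AM}. From there we take the two rearrangements of Matsumoto's word, the position of the lantern and, up to a change of coordinates and one twist, the gluing maps. We prove everything we need about them. The braid description of Matsumoto's relation is due to Korkmaz \cite{K}. That Matsumoto's vanishing cycles force an abelian fundamental group goes back to \cite{OS}, and Nakamura \cite{N} uses this fact as we do, to reduce a computation to homology. Our determinant imitates the usual Hodge index argument for algebraic surfaces, and the comparison of exceptional classes with $K$ and $F$ is also the basis of \cite{Sato,B}.

Section~\ref{prelim} fixes notation and states the results we quote. Section~\ref{main} contains two lemmas, the theorem and its proof, and two remarks. The examples built from Xiao's fibration in the last section of \cite{AM} are not treated.

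\section{Preliminaries}\label{prelim}

\subsection{Mapping class groups}
We refer to \cite{FM} for the facts in this subsection and the next. Curves are taken up to isotopy, $t_\gamma$ is the right-handed Dehn twist about $\gamma$, and maps are composed from right to left.

Let $c_1,\dots,c_5$ be the standard chain on the closed genus two surface $\Sigma_2$: consecutive curves meet once, and the other pairs are disjoint. The complement of the chain consists of two disks. Removing a smaller disk from one of them gives a surface $\Sigma_2^1$ with boundary curve $\delta$ and mapping class group $M_2^1$. Put
\[
t_i=t_{c_i},\qquad d_k=t_1t_2\cdots t_k,\qquad \Delta=d_5d_4d_3d_2d_1 .
\]
Thus $\Delta$ is the image of the half twist in the braid group on six strands. The braid relations give the following equalities of unoriented curves:
\begin{equation}\label{braid}
t_i(c_{i+1})=t_{i+1}^{-1}(c_i),\qquad d_k(c_i)=c_{i+1}\ \ (i<k),\qquad \Delta(c_i)=c_{6-i}.
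\end{equation}
Let $c$ be the boundary of a regular neighborhood of $c_1\cup c_2$. It meets $c_3$ twice and misses the other $c_i$. The chain relations give $d_2^6=t_c$ and $\Delta^2=d_5^6=t_\delta$.

Let $H=H_1(\Sigma_2^1;\Z)=H_1(\Sigma_2;\Z)$. We normalize the intersection pairing so that $t_\gamma(v)=v+\langle[\gamma],v\rangle[\gamma]$, and orient the chain so that the classes $a_i=[c_i]$ satisfy $\langle a_i,a_{i+1}\rangle=1$. Then $a_1,a_2,a_4,a_5$ is a basis of $H$, and
\begin{equation}\label{action}
t_i(a_{i+1})=a_{i+1}+a_i,\qquad t_{i+1}(a_i)=a_i-a_{i+1},\qquad a_1+a_3+a_5=0 .
\end{equation}

\subsection{Lantern substitution}
In a sphere with four holes, the product of the four boundary twists equals $t_xt_yt_z$ for suitable interior curves $x,y,z$. These curves realize the three ways of dividing the holes into two pairs. Replacing the four twists by $t_xt_yt_z$ in a word is a \emph{lantern substitution}.

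\subsection{Lefschetz fibrations}\label{LF}
Suppose that $t_{\gamma_1}\cdots t_{\gamma_r}=t_\delta^k$ in $M_2^1$, with every $\gamma_i$ essential in $\Sigma_2$. This relation defines a relatively minimal genus two Lefschetz fibration $f:X\to\Sph^2$ with vanishing cycles $\gamma_i$ and a section of square $-k$. The group $\pi_1(X)$ is the quotient of $\pi_1(\Sigma_2)$ by the normal closure of the $\gamma_i$. If $s_0$ of these curves are nonseparating and $s_1$ are separating, then
\begin{equation}\label{numbers}
e(X)=s_0+s_1-4,\qquad \sigma(X)=-\tfrac15(3s_0+s_1).
\end{equation}
The signature formula is Matsumoto's \cite{Ma}. For a word $W$ in Dehn twists and a mapping class $h$, let $W^h$ be the word obtained by replacing each $t_\gamma$ with $t_{h(\gamma)}$. Hurwitz moves, cyclic permutations and the passage from $W$ to $W^h$ preserve the isomorphism type of the fibration. Concatenating two relations gives a twisted fiber sum. See \cite{GS} and \cite[Section~2]{BK}.

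\subsection{Matsumoto's genus two fibration}
Let $C=t_c$, and let $B_0,B_1,B_2$ be the twists about
\[
\beta_0=d_4(c_5),\qquad \beta_1=t_1d_3(c_4),\qquad \beta_2=t_2t_1d_2(c_3).
\]
By \cite[Theorem~2.4]{K} with $g=2$, the braid relations imply $B_0B_1B_2\,d_2^6=\Delta$.\footnote{To check this directly, note that \eqref{braid} gives $d_k^2=t_1d_kd_{k-1}$, hence $d_3^3=t_2t_1d_3d_2^2$ and $t_1d_3^3=t_2t_1d_3t_1d_2^2$. Therefore $\Delta=B_0\,d_4^2d_3d_2t_1=B_0B_1\,t_1d_3^3d_2t_1=B_0B_1B_2\,t_2t_1d_2t_1d_2^3t_1$. Finally, $d_2^3=t_2t_1d_2t_1^2$ commutes with $t_1$.}
Hence
\begin{equation}\label{mats}
B_0B_1B_2C=\Delta,\qquad (B_0B_1B_2C)^2=t_\delta .
\end{equation}
The second relation defines Matsumoto's fibration \cite{Ma}, \cite[Section~3]{K}. From \eqref{action} we get
\begin{equation}\label{classes}
[\beta_0]=a_2+a_4,\qquad [\beta_2]=a_1-a_5,\qquad [\beta_1]=[\beta_0]+[\beta_2].
\end{equation}
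Any two of these classes generate the same subgroup of $H$, which we call $L$.

\subsection{Minimality and symplectic Kodaira dimension}
On a closed oriented $4$-manifold we identify $H_2$ with $H^2$ by Poincar\'e duality, and we use real coefficients.

\begin{defn}[see \cite{Li}]
A closed symplectic $4$-manifold $(X,\omega)$ with canonical class $K$ is \emph{minimal} if it contains no embedded symplectic sphere of square $-1$. A minimal $(X,\omega)$ has \emph{Kodaira dimension} $\kappa=2$ if $K^2>0$ and $K\cdot[\omega]>0$.
\end{defn}

The total space of a Lefschetz fibration has an almost complex structure $J$ that is standard near the critical points and makes the fibers $J$-holomorphic \cite[Section~2]{G}. We need the Thurston--Gompf construction in the following form. Its proof is a partition of unity argument.

\begin{thm}[{\cite[Theorem~2.7(b)]{G}}]\label{gompf}
Let $f:X\to\Sph^2$ be a Lefschetz fibration with fiber class $F$, and let $J$ be as above. Suppose that $\xi\in H^2(X;\R)$ is positive on every irreducible component of every fiber. Then for all small $\varepsilon>0$ the class $F+\varepsilon\xi$ contains a symplectic form taming $J$.
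\end{thm}

The following two standard facts are used only for $n=-2$.

\begin{thm}\label{SW}
Let $X$ be a closed symplectic $4$-manifold with $b_2^+(X)>1$.
\begin{enumerate}[(i)]
\item The canonical class is a Seiberg--Witten basic class \cite{T}.
\item Every basic class pairs to zero with every homologically essential embedded torus of square zero. This is the genus one case of the adjunction inequality \cite{KM}; see also \cite{FS}.
\end{enumerate}
\end{thm}

\section{Genus two Lefschetz fibrations with $e=11$ and $c_1^2=1$}\label{main}

We first establish two properties of Matsumoto's curves and a criterion for minimality. Let $N\subset\Sigma_2^1$ be a regular neighborhood of $c_2\cup c_3\cup c_4$. It is a torus with two holes.

\begin{lem}\label{curves}
\begin{enumerate}[(i)]
\item The boundary curves of $N$ are $\beta_0$ and $\beta_0'=\Delta(\beta_0)$.
\item The quotient of $\pi_1(\Sigma_2)$ by the normal closure of $\beta_1,\beta_2,c$ is abelian.
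\end{enumerate}
\end{lem}

\begin{proof}
(i) The two oriented boundary curves of $N$ represent the opposite nonzero classes $\pm(a_2+a_4)$. So the complement of $N$ is connected, and it is a pair of pants with third boundary curve $\delta$. The nonseparating curve $\beta_0=d_5(c_5)$ misses $d_5(c_1\cup c_2\cup c_3)=c_2\cup c_3\cup c_4$. It therefore lies in this pair of pants and is parallel to a component of $\partial N$.

By \eqref{braid}, $\Delta$ preserves $N$ up to isotopy. Since $\langle[\beta_2],[\beta_0]\rangle=2$, equations \eqref{mats} and \eqref{classes} give
\[
\Delta[\beta_0]=B_0B_1\bigl([\beta_0]+2[\beta_2]\bigr)=B_0\bigl(-[\beta_0]\bigr)=-[\beta_0].
\]
Hence $\Delta$ exchanges the two components of $\partial N$.

(ii) Collapsing $c$ turns $\Sigma_2$ into a wedge of two tori. Its fundamental group is $A*A'$, where $A=\Z a_1\oplus\Z a_2$ and $A'=\Z a_4\oplus\Z a_5$. The curves $\beta_1=t_1^2t_2t_4^{-1}(c_3)$ and $\beta_2=t_2t_1^2t_2(c_3)$ are images of $c_3$ under maps preserving $c$, so each crosses $c$ twice. Each is thus conjugate to the product of one element of $A$ and one element of $A'$, and these are the two components of its homology class. By \eqref{classes}, the components in $A'$ are $a_4-a_5$ and $-a_5$, which generate $A'$. The quotient is therefore generated by the image of $A$.
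\end{proof}

\begin{lem}\label{minimal}
Let $f:X\to\Sph^2$ be a relatively minimal genus two Lefschetz fibration with fiber class $F$ and $c_1^2(X)>0$. Assume that either
\begin{enumerate}[(a)]
\item $b_2^+(X)=1$, or
\item $b_2^+(X)=2$ and some embedded torus has class $T\neq0$ in $H_2(X;\R)$ with $T^2=T\cdot F=0$.
\end{enumerate}
Then $X$ has a symplectic form, with symplectic fibers, for which it is minimal and has $\kappa=2$.
\end{lem}

\begin{proof}
Let $K=-c_1(X,J)$. The adjunction formula gives $K\cdot F=2$. Each component of a reducible fiber is a torus of square $-1$, so $K$ takes the value $1$ on it. By Theorem~\ref{gompf} there is a symplectic form $\omega$ taming $J$ with
\[
[\omega]=F+\varepsilon K,\qquad \varepsilon>0 .
\]
Its canonical class is $K$. We have $K^2>0$ and $K\cdot[\omega]=2+\varepsilon K^2>0$, so it remains to prove minimality.

Suppose that $E$ is the class of a symplectic sphere of square $-1$, and put $m=E\cdot F\in\Z$. Adjunction gives $K\cdot E=-1$. The area of the sphere is then $m-\varepsilon$, so $m\geq1$. The classes $K-E$ and $F+mE$ have intersection matrix
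\[
\begin{pmatrix}K^2+1&2-m\\ 2-m&m^2\end{pmatrix},
\qquad\text{with determinant }\ m^2K^2+4(m-1)>0 .
\]
They therefore span a positive definite plane $P$. This contradicts (a).

In case (b), $P^\perp$ is negative definite. The sphere splits off a summand $\CPb$. Complex conjugation on this summand gives an orientation-preserving diffeomorphism of $X$ that acts as the reflection in $E$ and so sends $K$ to $K-2E$. By Theorem~\ref{SW}, both classes are basic and pair to zero with $T$. Hence $K\cdot T=E\cdot T=0$. So $T$ is a nonzero class of square zero in $P^\perp$, a contradiction.
\end{proof}

\begin{thm}[Akhmedov--Monden]\label{thm}
For every integer $n$, a single lantern substitution in a twisted fiber sum of two copies of Matsumoto's fibration yields a genus two Lefschetz fibration $f_n:X_n\to\Sph^2$ with the following properties.
\begin{enumerate}[(a)]
\item The fibration has a section of square $-2$, and $e(X_n)=11$, $c_1^2(X_n)=1$.
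\item $\pi_1(X_n)\cong\Z/(n+2)\Z$. This group is trivial for $n=-1,-3$, infinite cyclic for $n=-2$, and cyclic of order $|n+2|$ otherwise.
\item $b_2^+(X_n)=1$ for $n\neq-2$, and $b_2^+(X_{-2})=2$.
\item $X_n$ is a minimal symplectic $4$-manifold with $\kappa=2$.
\end{enumerate}
\end{thm}

\begin{proof}
Write Matsumoto's word as $B_0UB_0U$, where $U=B_1B_2C$. We rearrange it in two ways by Hurwitz moves. Moving the second $B_0$ to the front, and conjugating it by the letters it passes, turns it into $B_0'=\Delta B_0\Delta^{-1}=t_{\beta_0'}$. Alternatively, moving it unchanged past the first $U$ gives $B_0^2V$, where $V=U^{B_0^{-1}}U$. After a cyclic permutation of the latter word, we have two relations for Matsumoto's fibration:
\begin{equation}\label{two}
B_0'B_0\,U^2=t_\delta,\qquad V B_0^2=t_\delta .
\end{equation}
Each of the words $U^2$ and $V$ has four nonseparating curves and two images of $c$. In each, the classes of the curves generate $L$, because $B_0$ preserves $L$.

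Put
\[
h=t_1^{-n}\,t_5\,d_3^{-1},\qquad\text{so that}\qquad h(\beta_0)=t_1^{-n}t_5t_4(c_5)=c_4 .
\]
Conjugating the second relation in \eqref{two} by $h$ and appending the first gives the twisted fiber sum
\[
V^h\cdot t_4^2B_0'B_0\cdot U^2=t_\delta^2 .
\]
By Lemma~\ref{curves}(i), cutting $N$ along $c_4$ gives a sphere with the four boundary curves $c_4,c_4,\beta_0',\beta_0$. The lantern substitution in this sphere yields
\begin{equation}\label{word}
V^h\cdot t_xt_yt_z\cdot U^2=t_\delta^2 .
\end{equation}
One of $x,y,z$ encloses the two copies of $c_4$, so it bounds a torus with one hole. The other two have classes of the form $\pm[\beta_0]\pm a_4\neq0$. Let $f_n:X_n\to\Sph^2$ be the fibration defined by \eqref{word}.

(a) The right side of \eqref{word} gives a section of square $-2$. There are ten nonseparating and five separating vanishing cycles. By \eqref{numbers}, $e=11$ and $\sigma=-7$, so $c_1^2=2e+3\sigma=1$.

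(b) The curves $\beta_1,\beta_2,c$ are vanishing cycles, so $\pi_1(X_n)$ is abelian by Lemma~\ref{curves}(ii). The classes of the curves in $U^2$ and $V^h$ generate $L+h(L)$, and this subgroup contains $[x]$, $[y]$ and $[z]$. By \eqref{action} we have $h[\beta_0]=a_4$ and $d_3^{-1}(a_1)=a_1+a_2+a_3=a_2-a_5$. Hence
\[
h[\beta_2]=t_1^{-n}t_5(a_2-2a_5)=a_2-na_1-2a_5 ,
\]
and
\[
\pi_1(X_n)\cong H\big/\bigl(a_2+a_4,\ a_1-a_5,\ a_4,\ a_2-na_1-2a_5\bigr)\cong\Z/(n+2)\Z .
\]

(c) The equality $4=e+\sigma=2-2b_1+2b_2^+$ gives $b_2^+=1+b_1$. Now apply (b).

(d) For $n\neq-2$ this is Lemma~\ref{minimal}(a). For $n=-2$ we find the torus required in Lemma~\ref{minimal}(b). Take a circle in $\Sph^2$ through the base point that separates the six critical values of $V^h$ from the other nine. On $\Sigma_2$ the product $V^h$ equals $t_4^{-2}$, so the preimage $Y$ of this circle is the mapping torus of $t_4^{-2}$. Since $c_1$ misses $c_4$, the hypersurface $Y$ contains a torus $T=c_1\times\Sph^1$. This torus can be pushed off $Y$ and misses a fiber, so $T^2=T\cdot F=0$.

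For $n=-2$ the formulas above give
\[
h[\beta_1]=a_2+a_4+2a_1-2a_5=[\beta_0]+2[\beta_2]\in L\cap h(L).
\]
The curve $h(\beta_1)$ in the base fiber is therefore null-homologous on each side of $Y$. Joining two surfaces that it bounds, one on each side, gives a closed surface $Z$ with $Z\cdot T=\pm\langle a_1,h[\beta_1]\rangle=\pm1$. Thus $T\neq0$ in $H_2(X_{-2};\R)$, as required.
\end{proof}

\begin{rmk}\label{correction}
In the arXiv version of \cite{AM}, Theorem~15 lists $b_2^+=1$ for all $n$, while its proof gives the value $3$ for $n=-2$. The computation in (c) shows that any closed oriented $4$-manifold with $e=11$, $2e+3\sigma=1$ and $\pi_1=\Z$ has $b_2^+=2$. The value stated in Theorem~\ref{thm} is thus forced by the other assertions.
\end{rmk}

\begin{rmk}
As in \cite{AM}, it follows that $X_{-1}$ and $X_{-3}$ are exotic copies of $\CP\#8\CPb$. They are homeomorphic to it by Freedman's theorem \cite{F}. They are not diffeomorphic to it, because $\kappa$ depends only on the oriented diffeomorphism type and equals $-\infty$ for rational surfaces \cite{Li}. Minimality is likewise independent of the symplectic form \cite{Li99}, so Theorem~\ref{thm}(d) holds for every symplectic form inducing the given orientation. These invariance results are not used in the proof of Theorem~\ref{thm}.
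\end{rmk}

\end{document}
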